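# A fourth-moment proof of adaptive estimation of the integrated square of a density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\dots,X_n$ be i.i.d. with a bounded density $f_0$ of unknown Sobolev smoothness $\alpha>0$ on the real line. Giné and Nickl (2008) proved that a kernel U-statistic, with bandwidth selected by Lepski's method, estimates $\int f_0^2$ at adaptive rates when $\alpha\le 1/4$ and efficiently when $\alpha>1/4$. Their proof depends on an exponential inequality with explicit constants for canonical U-statistics. We give a short, self-contained proof of the same theorem, for the same estimator, from one fourth moment and Markov's inequality. The proof works for every positive value of the threshold constant, so no prior bound on $\int f_0^2$ is needed.

## 1. Introduction

Since the work of Bickel and Ritov (1988), it has been known that estimation of $\int f_0^2$ changes character at smoothness $\alpha=1/4$. Above this value there are efficient $\sqrt n$-consistent estimators (see also Laurent (1996)), and below it the optimal rate is $n^{-4\alpha/(4\alpha+1)}$. Giné and Nickl (2008) showed that both regimes are covered by the statistic of Hall and Marron (1987),

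$$T_n(h)=\frac{2}{n(n-1)h}\sum_{1\le i<j\le n}K\Big(\frac{X_i-X_j}{h}\Big).\tag{1}$$

Their main theorem, Theorem 2 below, says that $h$ can be selected from the data by a version of Lepski's method (Lepski (1990), Lepski and Spokoiny (1997)). The selected estimator remains efficient for $\alpha>1/4$ and loses only slowly growing factors for $\alpha\le1/4$.

The hard step in their proof is to bound the probability of selecting each bandwidth that is too small. For this they use Bernstein's inequality and the exponential inequality of Giné, Latała and Zinn (2000), in the form given by Houdré and Reynaud-Bouret (2003). Four norms of the U-statistic kernel must be estimated, and the constants must be matched to the threshold. Related work on risk bounds uses tools of the same kind. Laurent (2005) bases her model selection procedure on the same inequality. Mukherjee, Tchetgen Tchetgen and Robins (2015) avoid exponential bounds for U-statistics of higher order, but keep those of order two for the selection step. Cleanthous, Georgiadis and Lepski (2024) prove new concentration inequalities for decoupled U-statistics.

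The purpose of this note is to show that Theorem 2 needs no exponential inequality. Its conclusions are statements in probability, so it suffices that all the relevant comparisons in Lepski's rule succeed on one event whose probability tends to one. There are $O(\log n)$ bandwidths, and all but three of the thresholds lie at a multiple of $\sqrt{\log n}$ standard deviations. A second moment bounds the failure probability at each such bandwidth by $O(1/\log n)$, which just fails to give a vanishing sum. A fourth moment bounds it by $O(1/(\log n)^2)$, which is enough. The rest of the proof is deterministic.

The estimator, the selection rule and the statements of Theorems 1 and 2 are due to Giné and Nickl, and the deterministic comparison is Lepski's. Expanding the fourth moment of a canonical U-statistic is a classical device from central limit theory (Hall (1984), de Jong (1987)). What is new here, as far as we know, is that this device suffices for the adaptation theorem. No result from the papers cited is used in the proofs.

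## 2. Basic setup

Integrals are over $\mathbb R$. With $F\phi(u)=\int e^{-ixu}\phi(x)\,dx$, the Sobolev space $H_2^\alpha$ consists of the $\phi\in L^2$ for which

$$\|\phi\|_{2,\alpha}^2=\int|F\phi(u)|^2(1+u^2)^\alpha\,du<\infty .$$

Throughout, $f_0$ is a probability density with $\|f_0\|_{2,\alpha}\le R$ and $\|f_0\|_\infty\le L$. The statistician knows none of $\alpha$, $R$, $L$. If $0<\alpha\le1/2$, Plancherel's theorem and $|e^{ix}-1|\le2|x|^\alpha$ give

$$\|f_0\|_2\le R,\qquad \omega(s):=\|f_0(\cdot-s)-f_0\|_2\le R|s|^\alpha .\tag{2}$$

Smoothness will be used only through (2).

The kernel $K$ is symmetric and bounded, with $\int K=1$ and $\int|K(u)||u|\,du<\infty$. We put $K_h(x)=h^{-1}K(x/h)$ and $\kappa=\int|K(u)|(1+|u|)\,du$, and we write

$$\theta=\int f_0^2,\qquad \tau^2=\int f_0^3-\theta^2,\qquad \bar Y_n=\frac2n\sum_{i=1}^n\big(f_0(X_i)-\theta\big).$$

By the central limit theorem, $\sqrt n\,\bar Y_n\to_d N(0,4\tau^2)$.

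Let $m_h(x)=EK_h(x-X_1)$ and $\theta_h=Em_h(X_1)=ET_n(h)$. The function

$$G_h(x,y)=K_h(x-y)-m_h(x)-m_h(y)+\theta_h$$

is symmetric and canonical, that is, $EG_h(x,X_1)=0$ for every $x$. Substituting it in (1) gives Hoeffding's decomposition in the form

$$T_n(h)-\theta-\bar Y_n=(\theta_h-\theta)+A_n(h)+D_n(h),\tag{3}$$

where

$$A_n(h)=\frac2n\sum_{i=1}^n\big[(m_h-f_0)(X_i)-(\theta_h-\theta)\big],\qquad D_n(h)=\binom n2^{-1}\sum_{i<j}G_h(X_i,X_j).$$

The summands of $A_n(h)$ are i.i.d. and centred.

## 3. Estimation of $\int f_0^2$ with a deterministic bandwidth

We begin with the non-adaptive theorem of Giné and Nickl, whose proof supplies two bounds needed in Section 4.

**Theorem 1.** *Let $0<\alpha\le1/2$.*

I. *There are constants $c_1,c_2$, depending only on $R$ and $K$, such that for all $n\ge2$ and $h>0$,*

$$|ET_n(h)-\theta|\le B(h):=c_1h^{2\alpha}\tag{4}$$

*and*

$$E\big(T_n(h)-ET_n(h)-\bar Y_n\big)^2\le c_2^2\Big(\frac1{n^2h}\vee\frac{Lh^{2\alpha}}n\Big).\tag{5}$$

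II. *Let $h_n\asymp n^{-2/(4\alpha+1)}$.*

(a) *If $\alpha\le1/4$, then $T_n(h_n)-\theta=O_P(n^{-4\alpha/(4\alpha+1)})$.*

(b) *If $\alpha>1/4$, then $\sqrt n\,(T_n(h_n)-\theta)\to_d N(0,4\tau^2)$.*

**Proof.** Expanding the square in the definition of $\omega$ shows that $\int f_0(x)f_0(x-s)\,dx=\theta-\omega^2(s)/2$. Hence

$$\theta_h=\int K(u)\int f_0(x)f_0(x-uh)\,dx\,du=\theta-\frac12\int K(u)\,\omega^2(uh)\,du,$$

and (2) gives (4) with $c_1=\kappa R^2/2$.

By Minkowski's inequality, $\|m_h-f_0\|_2\le\int|K(u)|\,\omega(uh)\,du\le\kappa Rh^\alpha$. Therefore

$$EA_n^2(h)\le\frac4n\int(m_h-f_0)^2f_0\le\frac{4\kappa^2R^2Lh^{2\alpha}}n.\tag{6}$$

The summands of $D_n(h)$ are uncorrelated, and $G_h(X_1,X_2)$ is orthogonal to $K_h(X_1-X_2)-G_h(X_1,X_2)$. Thus

$$ED_n^2(h)\le\frac4{n^2}EK_h^2(X_1-X_2)=\frac4{n^2}\int K_h^2(s)\int f_0(x)f_0(x-s)\,dx\,ds\le\frac{4R^2\|K\|_2^2}{n^2h}.$$

Together with (3) and (6), this proves (5).

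For $h=h_n$, Part I gives $T_n(h_n)-\theta-\bar Y_n=O_P(n^{-4\alpha/(4\alpha+1)})+o_P(n^{-1/2})$. Part II follows from the central limit theorem for $\bar Y_n$. $\square$

**Remark 1.** The idea of expressing the bias through the autocorrelation of $f_0$ is that of Giné and Nickl, who bound it by Fourier inversion. The identity used above in place of their convolution lemma is standard, and we claim no novelty for it. For related bias bounds, see Källberg and Seleznjev (2012, 2013) and Cattaneo and Jansson (2022).

## 4. Adaptive estimation of $\int f_0^2$

We now describe the selection rule of Giné and Nickl. Fix $\delta>0$, $\rho>1$, $M>0$ and a sequence $\ell(n)\to0$ with $\ell(n)\log n\to\infty$. From here on, $n$ is assumed to be large. Set

$$h_0=n^{-1+\delta},\qquad h_1=\frac{\log n}n,\qquad h_2=\frac{\ell(n)}n,\qquad h_{k+1}=\frac{h_k}\rho\quad(k\ge2),$$

and let $\mathcal H$ be the set of those $h_k$ that are at least $n^{-2}(\log n)^4$. For $h\in\mathcal H$, define

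$$d(h)=\begin{cases}\ell(n)^{-1/2},&h\ge h_2,\\[2pt] \sqrt{2M\log(h_0/h)},&h<h_2,\end{cases}\qquad\qquad t(h)=\frac{d(h)}{n\sqrt h}.$$

The selected bandwidth is

$$\hat h_n=\max\big\{h\in\mathcal H:\ |T_n(h)-T_n(g)|\le t(g)\ \text{ for all }g\in\mathcal H,\ g<h\big\}.$$

It always exists, because the smallest element of $\mathcal H$ meets the condition vacuously.

The grid has $O(\log n)$ elements. Those below $h_2$ lie in $[n^{-2},n^{-1}]$, so

$$2M\delta\log n\le d^2(h)\le2M(1+\delta)\log n\qquad(h\in\mathcal H,\ h<h_2).\tag{7}$$

Since $1/\ell(n)=o(\log n)$, both $d$ and $t$ are non-increasing functions of $h\in\mathcal H$. Also, $d\ge1$.

**Remark 2.** Giné and Nickl take $M=12^2\|K\|_2^2L_0$, where $L_0$ is a known upper bound for $\theta$. Their theorem is Theorem 2 for this value of $M$.

**Remark 3.** On the way to their theorem, Giné and Nickl also bound $E|T_n(\hat h_n)-\theta-\bar Y_n|$ (their display (10)). That bound is not part of the theorem, and our argument does not give it.

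**Theorem 2.** *Let $f_0\in H_2^\alpha\cap L^\infty$ for some $\alpha>0$, and let $M>0$ be arbitrary.*

(a) *If $\alpha<1/4$, then*
$$T_n(\hat h_n)-\theta=O_P\Big(\big(\sqrt{\log n}/n\big)^{4\alpha/(4\alpha+1)}\Big).$$

(b) *If $\alpha=1/4$, then*
$$T_n(\hat h_n)-\theta=O_P\big(n^{-1/2}\ell(n)^{-1}\big).$$

(c) *If $\alpha>1/4$, then*
$$\sqrt n\,\big(T_n(\hat h_n)-\theta\big)\to_d N(0,4\tau^2).$$

**Proof.** The spaces $H_2^\alpha$ decrease in $\alpha$, so we may assume $\alpha\le1/2$. We use the following lemma, whose proof comes after that of the theorem.

**Lemma 1.** *There is a constant $C$, depending only on $K$ and $L$, such that $ED_n^4(h)\le C(n^2h)^{-2}$ whenever $n\ge4$ and $n^2h\ge1$.*

*The good event.* Let $\Omega_n$ be the event that $|A_n(g)|\le t(g)/8$ and $|D_n(g)|\le t(g)/8$ for every $g\in\mathcal H$ with $g\le h_1$. By Markov's inequality, (6) and Lemma 1,

$$\Pr(\Omega_n^c)\le\sum_{g\in\mathcal H,\,g\le h_1}\Big(\frac{8^2EA_n^2(g)}{t^2(g)}+\frac{8^4ED_n^4(g)}{t^4(g)}\Big)\le C'\sum_{g\in\mathcal H,\,g\le h_1}\Big(\frac{ng^{1+2\alpha}}{d^2(g)}+\frac1{d^4(g)}\Big),\tag{8}$$

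where $C'$ depends only on $K$, $R$ and $L$. Each of the $O(\log n)$ terms $ng^{1+2\alpha}/d^2(g)$ is at most $n^{-2\alpha}(\log n)^{1+2\alpha}$. By (7), the terms $d^{-4}(g)$ add up to $2\ell^2(n)+O(1/\log n)$. Hence $\Pr(\Omega_n)\to1$.

*The comparison.* Suppose that $h_*\in\mathcal H$ satisfies

$$h_*\le h_1\qquad\text{and}\qquad B(h_*)\le t(h_*)/4.\tag{9}$$

Since $B$ is increasing and $t$ is non-increasing, $B(g)\le t(g)/4$ for all $g\in\mathcal H$ with $g\le h_*$. On $\Omega_n$, (3) and (4) then give

$$|T_n(g)-\theta-\bar Y_n|\le t(g)/2\qquad(g\in\mathcal H,\ g\le h_*).$$

In particular, $|T_n(h_*)-T_n(g)|\le t(h_*)/2+t(g)/2\le t(g)$ for all such $g$, which means that $\hat h_n\ge h_*$. The definition of $\hat h_n$ now yields $|T_n(\hat h_n)-T_n(h_*)|\le t(h_*)$, and so

$$|T_n(\hat h_n)-\theta-\bar Y_n|\le\tfrac32\,t(h_*)\qquad\text{on }\Omega_n.\tag{10}$$

*The choice of $h_*$.* Since $\sqrt n\,\bar Y_n\to_d N(0,4\tau^2)$, it remains to find $h_*$ satisfying (9) for which $t(h_*)$ is of the claimed order in (a) and (b), and is $o(n^{-1/2})$ in (c).

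(a) Put $r_n=(\sqrt{\log n}/n)^{2/(4\alpha+1)}$ and fix $\varepsilon>0$. The exponent lies strictly between $1$ and $2$, so $\rho n^{-2}(\log n)^4\le\varepsilon r_n<h_2$ for large $n$. There is therefore a grid point $h_*\in(\varepsilon r_n/\rho,\varepsilon r_n]$. By (7),

$$\frac{B(h_*)}{t(h_*)}=\frac{c_1nh_*^{(4\alpha+1)/2}}{d(h_*)}\le\frac{c_1\varepsilon^{(4\alpha+1)/2}}{\sqrt{2M\delta}},$$

which is at most $1/4$ if $\varepsilon$ was chosen small enough. Again by (7), $t(h_*)\asymp\sqrt{\log n}/(n\sqrt{r_n})=(\sqrt{\log n}/n)^{4\alpha/(4\alpha+1)}$.

(b) Take $h_*=h_2$. Then $t(h_*)=n^{-1/2}\ell(n)^{-1}$ and $B(h_*)=c_1n^{-1/2}\ell(n)^{1/2}=o(t(h_*))$.

(c) Take $h_*=h_1$. Then $t(h_*)=(n\ell(n)\log n)^{-1/2}=o(n^{-1/2})$. Moreover, $B(h_*)=c_1(n^{-1}\log n)^{2\alpha}=o(t(h_*))$, because $2\alpha>1/2$. $\square$

**Proof of Lemma 1.** For every $x$ we have $EK_h^2(x-X_1)\le L\|K\|_2^2/h$. By Jensen's inequality, the same bound holds for $m_h^2(x)$ and $\theta_h^2$. Bounding the four terms of $G_h$ separately, we get

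$$|G_h|\le a:=4\|K\|_\infty/h,\qquad \sup_xEG_h^2(x,X_1)\le v:=16L\|K\|_2^2/h.$$

For a pair $e=\{i,j\}$ of distinct indices, write $Z_e=G_h(X_i,X_j)$. Then $EZ_e^4\le a^2v$. If $e\ne e'$, integrating first over a variable whose index is in $e'$ but not in $e$ gives $EZ_e^2Z_{e'}^2\le v^2$.

With $N=\binom n2$, expand

$$N^4ED_n^4(h)=\sum_{e_1,e_2,e_3,e_4}EZ_{e_1}Z_{e_2}Z_{e_3}Z_{e_4}.$$

Because $G_h$ is canonical, a term vanishes if some index belongs to exactly one of $e_1,\dots,e_4$. Each remaining term involves at most four distinct indices, so there are at most $\binom n46^4\le54n^4$ of them.

The $N$ terms with $e_1=e_2=e_3=e_4$ are each at most $a^2v$. In any other remaining term, no pair occurs three times, since the fourth pair would then contain an index occurring only once. We can therefore order the factors so that $e_1\ne e_2$ and $e_3\ne e_4$. By the Cauchy–Schwarz inequality, the term is at most

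$$\big(EZ_{e_1}^2Z_{e_2}^2\big)^{1/2}\big(EZ_{e_3}^2Z_{e_4}^2\big)^{1/2}\le v^2.$$

Since $N\ge n^2/4$, we conclude that, for some $C_0$ depending only on $K$ and $L$,

$$ED_n^4(h)\le\frac{Na^2v+54n^4v^2}{N^4}\le C_0\Big(\frac1{(n^2h)^3}+\frac1{(n^2h)^2}\Big)\le\frac{2C_0}{(n^2h)^2}.\qquad\square$$

**Remark 4.** The bound (8) and the choice of $h_*$ depend on $f_0$ only through $\alpha$, $R$ and $L$, and $E\bar Y_n^2\le4L^2/n$. Hence (a), (b) and, in case (c), the expansion $T_n(\hat h_n)=\theta+\bar Y_n+o_P(n^{-1/2})$ hold uniformly over the densities with $\|f_0\|_{2,\alpha}\le R$ and $\|f_0\|_\infty\le L$.

**Remark 5.** The proof also allows smaller thresholds. Fix $1/4<\gamma<1/2$, choose $\ell(n)\to0$ with $\ell(n)\ge(\log n)^{-2\gamma}$, and use $d(h)=(\log n)^\gamma$ for $h<h_2$. Then $t$ is still non-increasing, and the terms $d^{-4}(g)$ in (8) add up to $2\ell^2(n)+O((\log n)^{1-4\gamma})\to0$. Theorem 2 follows as before, with $(\log n)^\gamma$ replacing $\sqrt{\log n}$ in $r_n$ and in (a). This does not conflict with the lower bound of Efromovich and Low (1996), which concerns mean squared error. For linear functionals, the difference between adaptation in probability and in mean square is studied by Cai and Low (2005).

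## References

Bickel, P.J. and Ritov, Y. (1988). Estimating integrated squared density derivatives: sharp best order of convergence estimates. *Sankhyā Ser. A* **50** 381–393.

Cai, T.T. and Low, M.G. (2005). Adaptive estimation of linear functionals under different performance measures. *Bernoulli* **11** 341–358.

Cattaneo, M.D. and Jansson, M. (2022). Average density estimators: efficiency and bootstrap consistency. *Econometric Theory* **38**. arXiv:1904.09372.

Cleanthous, G., Georgiadis, A.G. and Lepski, O.V. (2024). Adaptive estimation of the $\mathbb L_2$-norm of a probability density and related topics II. Upper bounds via the oracle approach. arXiv:2405.16527.

de Jong, P. (1987). A central limit theorem for generalized quadratic forms. *Probab. Theory Related Fields* **75** 261–277.

Efromovich, S. and Low, M. (1996). On optimal adaptive estimation of a quadratic functional. *Ann. Statist.* **24** 1106–1125.

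Giné, E., Latała, R. and Zinn, J. (2000). Exponential and moment inequalities for U-statistics. In *High Dimensional Probability II* 13–38. Boston: Birkhäuser.

Giné, E. and Nickl, R. (2008). A simple adaptive estimator of the integrated square of a density. *Bernoulli* **14** 47–61.

Hall, P. (1984). Central limit theorem for integrated square error of multivariate nonparametric density estimators. *J. Multivariate Anal.* **14** 1–16.

Hall, P. and Marron, J.S. (1987). Estimation of integrated squared density derivatives. *Statist. Probab. Lett.* **6** 109–115.

Houdré, C. and Reynaud-Bouret, P. (2003). Exponential inequalities, with constants, for U-statistics of order two. In *Stochastic Inequalities and Applications. Progr. Probab.* **56** 55–69. Basel: Birkhäuser.

Källberg, D. and Seleznjev, O. (2012). Estimation of entropy-type integral functionals. arXiv:1209.2544.

Källberg, D. and Seleznjev, O. (2013). Estimation of quadratic density functionals under $m$-dependence. arXiv:1309.5003.

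Laurent, B. (1996). Efficient estimation of integral functionals of a density. *Ann. Statist.* **24** 659–681.

Laurent, B. (2005). Adaptive estimation of a quadratic functional of a density by model selection. *ESAIM Probab. Stat.* **9** 1–18.

Lepski, O.V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35** 454–466.

Lepski, O.V. and Spokoiny, V.G. (1997). Optimal pointwise adaptive methods in nonparametric estimation. *Ann. Statist.* **25** 2512–2546.

Mukherjee, R., Tchetgen Tchetgen, E. and Robins, J. (2015). Lepski's method and adaptive estimation of nonlinear integral functionals of density. arXiv:1508.00249.
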